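# A short proof of the time–space trade-off for static retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Kuszmaul, Liang, Yu, Zhang and Zhou proved that retrieving $v$-bit values for $n$ keys with $t$ probes to $w$-bit cells costs $n2^{-\Theta(wt/v)}$ bits of redundancy, up to an additive $O(\log^2 n)$. We give short proofs of both directions. The lower bound uses the entropy chain rule, Jensen's inequality and one encoding. The upper bound uses a short first-moment calculation and two classical data structures. The new proofs also make the lower bound's constants explicit and reduce the additive term to $O(\log n)$.

## 1. Introduction

Logarithms are binary, and $h$ is the binary entropy function.

**The problem.** The input is a set $X\subseteq[U]$ of $n$ keys and a function $A:X\to[V]$, where $V\ge2$. Put $v=\log V$. A *retrieval structure* stores the input in $S$ bits, divided into $w$-bit cells. A query $x\in[U]$ probes cells adaptively. It must return $A(x)$ if $x\in X$, and may return anything otherwise.

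The construction and the queries may share a free random tape. The structure *makes $t$ probes in expectation* if, for every input and every query, the expected number of probes over the tape is at most $t$. Throughout,
$$R=S-nv\quad\text{(the redundancy)},\qquad b=wt/v .$$

**Previous results.** Minimal perfect hashing gives constant query time with $R=O(n)$ [9, 6]. Dietzfelbinger and Pagh [2] and Porat [7] obtained $R=o(n)$ by solving linear systems. Dietzfelbinger and Walzer [3] obtained constant time with $R=O(\log n)$ for $v=1$.

The full trade-off is the main theorem of Hu et al. [1, Theorem 1.1]. Its two halves are as follows.

* *Lower bound* [1, Theorem 2.1]. If $2n\le U\le n^{O(1)}$, $V\le n^{O(1)}$ and $w\ge v$, then $t$ probes in expectation force $R\ge\lfloor ne^{-O(b)}\rfloor$.
* *Upper bound* [1, Theorem 4.1]. Let $U\le n^{O(1)}$ and $w=\Theta(\log n)$, and let $v=O(\log n)$ be an integer. With free random hash functions, worst-case time $O(t)$ is possible with $R=O(n2^{-\Omega(b)}+\log^2n)$.

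This is still the bound quoted in November 2026 [5], and I know of no other proof of it.

**Results.** We prove both halves in slightly stronger form.

> **Theorem 1.** Let $U\ge 2n$ and $V\ge2$. Every retrieval structure that makes $t$ probes in expectation has
> $$R\ \ge\ n2^{-8b-6}-\log(2n).$$
> If $w\ge v$, then also $R\ge\lfloor n2^{-20b}\rfloor$.

> **Theorem 2.** Let $U\le n^{O(1)}$, $w=\Theta(\log n)$ and $t\ge1$, and let $v=O(\log n)$ be a positive integer. Given free random hash functions, there is a word-RAM retrieval structure with worst-case query time $O(t)$ and
> $$R=O(n2^{-b/3}+\log n).$$
> With probability at least $1-2^{-n}$, its construction succeeds for all inputs simultaneously. In particular, it needs no randomness in the cell-probe model.

As in [1], the word-RAM version evaluates hash functions in constant time and computes inner products with an input-independent lookup table. We do not count this table, and the cell-probe version does not need it. The separate results of [1] on augmented retrieval and filters are not treated here.

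**What is new in the lower bound.** The proof in [1] conditions on a well-behaved tape and truncates slow queries. It then chooses between two communication protocols according to a threshold, and analyzes one of them with a concentration inequality for submodular functions.

We replace these steps by one: *set aside the keys whose presence can be predicted from the memory*. There are few such keys, and for the others it suffices to compute expectations. We keep two ideas from [1]: encoding answers by the memory contents that the queries read, and counting unread memory by Jensen's inequality.

**What is new in the upper bound.** The proof in [1] imports the main technical result of [3], that a certain sparse random matrix has full rank. It then treats two ranges of $b$ separately, compressing away unused columns in one of them.

We need no full-rank theorem. We take a *square* matrix and bound only its expected rank deficiency. A square matrix has one spare column for each row we discard, so the values of the discarded keys fit exactly into the spare columns. This works for every $b$.

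Rows with two random blocks come from [3], and the distinction between pivot and free columns is used in [1]. Diverting troublesome keys to a second structure is known as bumping [4]. Counting kernel vectors is the standard first-moment method for random matrices.

## 2. Proof of the lower bound

Let $X$ be a uniformly random $n$-subset of $[2n]$, and let $A:X\to[V]$ be uniformly random. By averaging, fix the tape so that the $2n$ queries $x\in[2n]$ read at most $2nwt=2bnv$ bits in total, in expectation over the input. The memory $D\in\{0,1\}^S$ is now a function of $(X,A)$.

Since $X$ and $D$ determine $A$,
$$S\ \ge\ H(D)\ \ge\ H(D\mid X)\ \ge\ H(A\mid X)=nv. \tag{1}$$
In particular $R\ge0$. Put $\rho=(R+\log(2n))/n$. We must show that $\rho\ge2^{-8b-6}$.

### Step 1: Few keys are predictable

By (1) and $\binom{2n}{n}\ge4^n/(2n)$,
$$H(X\mid D)=H(X)+H(D\mid X)-H(D)\ \ge\ 2n-\rho n .$$
Reveal $D$, and then reveal for $x=1,\dots,2n$ in turn whether $x\in X$. Let
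$$p_x=\Pr\big[x\in X \,\big|\, D,\ X\cap[x-1]\big].$$
The chain rule says that $H(X\mid D)=\sum_x\mathbb E\,h(p_x)$. Hence
$$\sum_{x=1}^{2n}\mathbb E\,[1-h(p_x)]\le\rho n.$$

Split $X$ into its *predictable* keys $P=\{x\in X:p_x>3/4\}$ and the rest, $Y=X\setminus P$. We always have $1-h(p)\ge0$, and $1-h(p)>1/6$ when $p>3/4$. Therefore
$$\delta:=\mathbb E|P|/n\ \le\ 6\rho. \tag{2}$$

### Step 2: The other keys leave many bits unread

For $j\in[S]$, let $Q_j\subseteq[2n]$ be the set of queries that read bit $j$ when run on $D$. This set is determined by $D$. By the choice of tape,
$$\sum_j\mathbb E|Q_j|\le2bnv\le2bS.$$

The pair $(D,\,X\cap[x-1])$ determines both $Y\cap[x-1]$ and $p_x$. Given this pair, the probability that $x\in Y$ is $p_x$ if $p_x\le3/4$, and is $0$ otherwise. So each element of $Q_j$ in turn stays out of $Y$ with probability at least $1/4$, whatever happened earlier. Thus
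$$\Pr[\,Y\cap Q_j=\emptyset\mid D\,]\ \ge\ 4^{-|Q_j|}.$$
By Jensen's inequality, the expected number of bits that no query in $Y$ reads is at least
$$\sum_{j=1}^S\mathbb E\,4^{-|Q_j|}\ \ge\ S\,4^{-2b}\ \ge\ nv\,2^{-4b}. \tag{3}$$

### Step 3: Describe the values without the unread bits

Given $X$, the following three items determine $A$. We bound the entropy of each, conditioned on $X$ and the preceding items.

1. *The subset $P$ of $X$.* It is given by $n$ indicator bits whose means average to $\delta$. By subadditivity and the concavity of $h$, its entropy is at most $nh(\delta)$.
2. *The values on $P$.* Their entropy is at most $v\,\mathbb E|P|=\delta nv$.
3. *The bits read by the queries in $Y$.* Run these queries in increasing order, and record each memory bit the first time it is read, without its address. A decoder who knows $Y$ can replay the queries from this record, obtain their answers, and tell where the record ends. The record is therefore prefix-free, so its entropy is at most its expected length. By (3), this is at most $S-nv2^{-4b}$.

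Adding the three bounds gives
$$nv=H(A\mid X)\ \le\ nh(\delta)+\delta nv+(nv+R)-nv\,2^{-4b}.$$
Divide by $nv$. Using $v\ge1$, $R\le\rho n$, the standard bound $h(\delta)\le2\sqrt\delta$, and (2), we get
$$2^{-4b}\ \le\ h(\delta)+\delta+\rho\ \le\ 3\sqrt{6\rho}+\rho .$$
If $\rho>1/4$, there is nothing to prove. Otherwise the right side is at most $8\sqrt\rho$, so $\rho\ge2^{-8b-6}$. This is the first claim of Theorem 1.

### The rounded form

Every query makes at least one probe, since otherwise its answer could not depend on the input. So $w\ge v$ implies $b\ge1$.

Let $y=n2^{-20b}$. If $y<1$, the claim is just $R\ge0$. If $y\ge1$, then $\log(2n)=1+\log y+20b\le22by$, and so
$$R\ \ge\ y\,2^{12b-6}-22by\ \ge\ 64by-22by\ \ge\ y. \qquad\blacksquare$$

## 3. Proof of the upper bound

Assume that $n$ is large, and set $\ell=\lceil\min(b,\,3\log n)\rceil$.

### 3.1 A square matrix of nearly full rank

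Partition $[n]$ into intervals, called *blocks*, with lengths in $[\ell,2\ell)$. To draw a *half-row* in $\mathbb F_2^n$, pick a uniformly random position in $[n]$, fill its block with independent fair bits, and put zeros elsewhere. A *random row* is the sum of two independent half-rows.

> **Lemma 3.** Let $d$ be the dimension of the kernel of an $n\times n$ matrix with independent random rows. Then $\mathbb E\,d\le1+2(n/\ell)2^{-\ell/3}$.

*Proof.* The function $\log(1+y^2)$ is convex on $[0,1]$. Its values at $0,\frac12,1$ are $0$, $\log\frac54<\frac13$ and $1$. Hence
$$\log(1+y^2)\le y-\tfrac13\min(y,1-y)\qquad(0\le y\le1). \tag{4}$$

For a set $I$ of blocks, let $s_I$ be their total length. Consider a vector $u\in\mathbb F_2^n$ whose all-zero blocks are exactly those in $I$. There are at most $2^{n-s_I}$ such vectors.

With probability $(s_I/n)^2$, both blocks chosen by a random row lie in $I$, and the row is orthogonal to $u$. Otherwise its inner product with $u$ is a fair bit. Counting kernel vectors and applying (4),
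$$\mathbb E\,2^d\ \le\ \sum_I2^{n-s_I}\Big(\frac{1+(s_I/n)^2}{2}\Big)^{n}\ \le\ \sum_I2^{-\min(s_I,\,n-s_I)/3}.$$
Complementing $I$ exchanges $s_I$ and $n-s_I$. The last sum is therefore at most
$$2\sum_I2^{-s_I/3}\ \le\ 2\,(1+2^{-\ell/3})^{n/\ell}.$$
The lemma follows from $\mathbb E\,d\le\log\mathbb E\,2^d$ and $\log(1+z)\le2z$ for $z\ge0$. $\square$

### 3.2 Two classical tools

We use the following structures. Both have constant worst-case query time on a word RAM with $w=\Theta(\log n)$. We need their space bounds only up to constant factors.

* **Indexable dictionary** [8]. A $k$-subset of $[n]$ can be stored in $O(\log\binom nk+k+\log n)$ bits, supporting membership tests and access to its $i$-th smallest element.
* **Minimal perfect hashing** [6]. For any $k$-subset $Z$ of $[U]$, where $U\le n^{O(1)}$, some bijection $Z\to[k]$ can be stored in $O(k+\log n)$ bits.

### 3.3 The data structure

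Use the hash functions to give each $x\in[U]$ a random row $r(x)$ and a uniform label $g(x)\in[n]$, all independent. A row is specified by $O(\log n)$ bits.

**Construction.** Let $B$ be the set of keys in $X$ whose row lies in the span of the rows of smaller keys in $X$. Its size is the $d$ of Lemma 3. Define
$$G=g(B),\qquad Z=\{x\in X:g(x)\in G\},\qquad k=|Z|.$$

Since $B\subseteq Z$, the $n-k$ rows of $X\setminus Z$ are linearly independent. So there is a set $F=\{f_1<\dots<f_k\}$ of columns whose deletion from these rows leaves an invertible square matrix. Let $\varphi:Z\to[k]$ be a minimal perfect hash function.

We fill an array $T$ of exactly $n$ entries from $\mathbb F_2^v$. First set
$$T[f_{\varphi(x)}]=A(x)\qquad(x\in Z). \tag{5}$$
By invertibility, the other $n-k$ entries can then be chosen so that
$$\sum_{i=1}^n r(x)_i\,T[i]=A(x)\qquad(x\in X\setminus Z). \tag{6}$$
Store $T$, $\varphi$, indexable dictionaries for $F$ and $G$, and an $O(\log n)$-bit header with their sizes and locations.

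**Query.** If $g(x)\in G$, return the left side of (5). Otherwise return the left side of (6). By construction, this is correct for every $x\in X$.

**Time.** The membership test and (5) take constant time. The sum in (6) involves two contiguous pieces of $T$, each of fewer than $2\ell v=O(wt)$ bits. So a query makes $O(t)$ probes.

On the word RAM we must also compute the sum. If $v>\frac14\log n$, it has $O(t)$ terms, which we add directly. Otherwise, take $q=\lfloor\log n/(4v)\rfloor$ entries at a time. These entries and their coefficients occupy at most $\frac12\log n$ bits, so a fixed lookup table with at most $\sqrt n$ entries returns their contribution. This takes $O(1+\ell/q)=O(t)$ steps. A query outside $X$ is cut off after the same time.

**Space.** Given the rows, each key of $X\setminus B$ falls in $Z$ with probability at most $d/n$. Hence $\mathbb E\,k\le2\,\mathbb E\,d$. Call $(r,g)$ *good for $X$* if
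$$k\le4+8(n/\ell)2^{-\ell/3}.$$
By Lemma 3 and Markov's inequality, this holds with probability at least $1/2$.

The array $T$ takes exactly $nv$ bits. The sets $F$ and $G$ have size at most $k$. For $j\le k$, the inequality $\binom nj2^{-\ell j}\le(1+2^{-\ell})^n$ gives $\log\binom nj\le k\ell+2n2^{-\ell}$. So for a good pair,
$$R=O(k\ell+n2^{-\ell}+\log n)=O(n2^{-\ell/3}+\log n)=O(n2^{-b/3}+\log n).$$

**Success probability.** Take $K=n\lceil\log U\rceil+n$ independent pairs $(r,g)$, by giving the hash functions an extra argument in $[K]$. Use the first pair that is good for $X$, and store its index in $O(\log n)$ bits. The probability that some key set has no good pair is at most $U^n2^{-K}\le2^{-n}$. In the cell-probe model, one successful list of pairs can be built into the algorithm. This proves Theorem 2. $\blacksquare$
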